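\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\POO}{(P\overline{\overline{\Omega}})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Right inverses on arbitrary open sets]{Continuous linear right inverses for differential operators of real principal type on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize geometrically the open sets $X\subsetneq\R^n$ on which a constant coefficient operator $P(D)$ of real principal type has a continuous linear right inverse on $C^\infty(X)$ or on $\mathscr{D}'(X)$. Neither convexity nor boundary regularity is assumed. The boundary distance has to satisfy the minimum principle on the bicharacteristic lines, and on each line parallel to a normal of $X$ the principal symbol has to have only real zeros or vanish identically. For the wave operator, and for every strictly hyperbolic operator of order at least two in at least three variables, this means that $X$ is globally hyperbolic. The same condition characterizes the solvability of $P(D)u=f$ in $\mathscr{D}'(X)$ with real analytic dependence on parameters.
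\end{abstract}

\maketitle

\section{Introduction}

L.\ Schwartz asked when the equation $P(D)u=f$ on an open set $X\subseteq\R^n$ can be solved by a continuous linear operator $f\mapsto u$ on $C^\infty(X)$ or on $\mathscr{D}'(X)$. Grothendieck showed that this is impossible for elliptic $P$ if $n\geq 2$. In 1990 Meise, Taylor, and Vogt \cite{MTV90} proved that on either space such a right inverse exists if and only if the following holds.
\begin{itemize}
\item[$(S)$] For every compact $K\subseteq X$ there is a compact $L\subseteq X$ such that for each $y\in X\setminus L$ and each compact $M\subseteq X$ some $E\in\mathscr{D}'(X)$ vanishes near $K$ and satisfies $P(D)E=\delta_y$ near $M$.
\end{itemize}

This leaves the problem of deciding from the symbol and the shape of $X$ whether $(S)$ holds. The planar case is settled in \cite{MTV90}. It is also shown there that on a bounded set with $C^1$ boundary a right inverse can only exist if $P$ is hyperbolic in every non-characteristic direction. For convex $X$, condition $(S)$ is equivalent to a Phragm\'en--Lindel\"of condition on the complex zeros of $P$, see \cite{MTV90,MTV98}. Second order operators and half spaces are studied in \cite{MTV96}, homogeneous operators on bounded convex sets in \cite{FM}, and operators of principal type on $\R^n$ in \cite{BMT}. The Phragm\'en--Lindel\"of method requires convexity. For general open sets in three or more variables no geometric characterization seems to be known, not even for the wave operator.

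The situation is similar for the question whether a family $f_\lambda\in\mathscr{D}'(X)$ depending real analytically on $\lambda$ always admits solutions $u_\lambda$ of the same kind. For surjective $P(D)$, Doma\'nski \cite{Dom} proved that this holds precisely when the kernel $\mathscr{D}'_P(X)$ has the linear topological invariant $\POO$. For several classes of operators on convex sets he found this to be equivalent to the existence of a right inverse. Debrouwere and Kalmes \cite{DK} expressed $\POO$ by shifted fundamental solutions and asked for concrete evaluations of their condition.

We solve both problems for all operators of real principal type and all open sets $X\neq\R^n$. The answer, Theorem \ref{main}, involves only the principal part of $P$ and the boundary distance $d_X$. Three geometries occur: globally hyperbolic sets for hyperbolic operators, sets with characteristic boundary and a minimum principle for ultrahyperbolic operators, and disjoint unions of convex polyhedra for the remaining operators.

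Our starting point is an idea which Kalmes \cite[Theorem 1, Lemma 4]{Kalmes} used to prove surjectivity: a minimum principle for $d_X$ lets a point near the boundary escape from $X$, along prescribed directions, without meeting a given compact set. He transports the vanishing of a solution along one escaping curve. We let a whole cone escape and put a fundamental solution on it. Cones pointing out of the domain were used by Kawai \cite{Kawai} and Kaneko \cite{Kaneko} in their work on real analytic solutions. The main difficulty is the ultrahyperbolic case. There the minimum principle yields only half of a null cone, which in general is too thin to carry a fundamental solution. We enlarge it to a wedge and construct on this wedge a parametrix whose error can be absorbed.

Section 2 contains the main theorem, the geometric lemmas, and the necessary condition on the normals. In section 3 we classify the possible normals. Section 4 treats ultrahyperbolic operators. In section 5 we finish the proof and evaluate the result for the three types of operators.

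Our notation is that of \cite{H}. In particular $D=-i\partial$ and $\check P(\xi)=P(-\xi)$. The letter $C$ denotes constants which may change from line to line.

\section{Conditions for the existence of right inverses}

Let $P$ be a polynomial of degree $m$ with principal part $p$. It is of \emph{real principal type} if $p$ is real and $\nabla p(\xi)\neq 0$ for $\xi\in\R^n\setminus\{0\}$. A \emph{bicharacteristic line} is a line with direction $\nabla p(\xi)$, where $\xi\in\R^n\setminus\{0\}$ and $p(\xi)=0$.

For an open set $X$ with $\emptyset\neq X\neq\R^n$ we write $d(x)=d_X(x)=\dist(x,X^c)$. The function $d$ satisfies the \emph{minimum principle} on a line if $d\geq\min\{d(x),d(y)\}$ on every segment $[x,y]\subseteq X$ of that line.

\begin{definition}
A unit vector $N$ is a \emph{normal of $X$ at} $y\in X$ if $y-d(y)N\notin X$. A polynomial in one variable is called \emph{real-rooted} if it has only real zeros or vanishes identically. A unit vector $N$ is \emph{admissible} for $P$ if $\tau\mapsto p(\xi+\tau N)$ is real-rooted for every $\xi\in\R^n$. We denote the set of admissible vectors by $H(P)$.
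\end{definition}

Thus the normals of $X$ are the inner normals of balls in $X$ at points where they touch $\partial X$. The balls may be replaced by ellipsoids. By Hurwitz's theorem limits of real-rooted polynomials are real-rooted, so $H(P)$ is compact.

\begin{theorem}\label{main}
Let $P$ be of real principal type with $m\geq 2$ and $n\geq 3$, and let $X\subseteq\R^n$ be open with $\emptyset\neq X\neq\R^n$. Then the following are equivalent.
\begin{itemize}
\item[i)] $P(D)$ has a continuous linear right inverse on $C^\infty(X)$.
\item[ii)] $P(D)$ has a continuous linear right inverse on $\mathscr{D}'(X)$.
\item[iii)] $P(D)$ is surjective on $\mathscr{D}'(X)$ and $\mathscr{D}'_P(X)$ has $\POO$.
\item[iv)] Every normal of $X$ is admissible for $P$, and $d_X$ satisfies the minimum principle on every bicharacteristic line.
\end{itemize}
\end{theorem}

For the elementary cases $m=1$ and $n\leq 2$ we refer to \cite{MTV90}. We shall use three known results, which we collect here.

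\begin{theorem}\label{known}
\begin{itemize}
\item[a)] {\rm\cite[Section 2]{MTV90}} For every $P\neq0$ and every open $X\subseteq\R^n$, each of {\rm i)} and {\rm ii)} is equivalent to $(S)$.
\item[b)] {\rm\cite{BMT}} If $P$ is of real principal type and $p$ has no non-constant elliptic factor, then $P(D)$ has a continuous linear right inverse on $C^\infty(\R^n)$.
\item[c)] {\rm\cite[Theorem 1.1(c)]{DK}} For every $P\neq0$, {\rm iii)} is equivalent to the following condition $(S^*)$. For every compact $K\subseteq X$ there is a compact $L\subseteq X$ such that for all $y\in X\setminus L$, compact $M\subseteq X$, $j\in\N_0$, and $\sigma>0$ there are $l$ and $C$ with this property: for each $\varepsilon\in(0,1)$ some $E\in\mathscr{D}'(X)$ satisfies $P(D)E=\delta_y$ near $M$, is of class $C^j$ near $K$, and
\[\|E\|_{C^j(K)}\leq\varepsilon,\qquad|\langle E,\varphi\rangle|\leq C\varepsilon^{-\sigma}\|\varphi\|_{C^l}\quad(\varphi\in\mathscr{D}(M)).\]
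\end{itemize}
\end{theorem}

Let $\Sigma(X)$ consist of $0$ and of all $w$ such that $d$ satisfies the minimum principle on every line parallel to $w$. If $N$ is a normal at $y$ and $b=y-d(y)N$, then $d(y+tw)\leq|y+tw-b|$. Hence
\begin{equation}\label{decrease}
\langle w,N\rangle<0\quad\Longrightarrow\quad d(y+tw)<d(y)\ \text{ for small }t>0.
\end{equation}

\begin{lemma}\label{continuity}
\begin{itemize}
\item[i)] $\Sigma(X)$ is closed and contains every vector which is not orthogonal to any normal of $X$.
\item[ii)] Let $[x_s,y_s]$, $0\leq s\leq1$, be a continuous family of segments with end points in $X$ and $y_s-x_s\in\Sigma(X)$. If the first segment lies in $X$, then all of them do. Conversely, if this conclusion holds for all families of segments parallel to $w$, then $w\in\Sigma(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) A segment in $X$ stays in $X$ when its direction is changed slightly, so $\Sigma(X)$ is closed by the continuity of $d$. By \eqref{decrease}, $d$ has no local minimum on a line which is not orthogonal to any normal.

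ii) The set of $s$ with $[x_s,y_s]\subseteq X$ is open. It is also closed, because on these segments $d$ is bounded below by its minimum over all the end points. For the converse let $[x,y]\subseteq X$ be parallel to $w$ and $|e|<\min\{d(x),d(y)\}$. The family $[x+se,y+se]$ shows that $[x,y]+e\subseteq X$, which is the minimum principle.
\end{proof}

In particular, condition iv) of Theorem \ref{main} is invariant under linear changes of variables, normals being transformed as covectors. The next lemma is our version of the escape lemma in \cite{Kalmes}.

\begin{lemma}\label{escape}
Let $N$ be a normal of $X$ at $y$, and let $F$ be the closure of a non-empty cone contained in $\{w\in\Sigma(X);\,\langle w,N\rangle<0\}$. If $P(D)$ has a fundamental solution with support in $F$, then there is $E\in\mathscr{D}'(X)$ with $P(D)E=\delta_y$ and $\supp E\subseteq\{d\leq d(y)\}$.
\end{lemma}

\begin{proof}
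Let $Z$ be the set of $z\in y+F$ with $[y,z]\subseteq X$. It is open in $(y+F)\cap X$. It is closed in $X$ because $d\geq\min\{d(y),d(z)\}$ on these segments. If $z\in Z$ and $z-y$ lies in the given cone, then \eqref{decrease} and the minimum principle give $d(z)<d(y)$. By continuity $d\leq d(y)$ on $Z$. Now translate the fundamental solution to $y$ and multiply it by a function in $C^\infty(X)$ which is $1$ near $Z$ and $0$ near the rest of $(y+F)\cap X$.
\end{proof}

The condition on the normals is necessary for all polynomials. For non-char\-ac\-ter\-is\-tic normals of $C^1$ boundaries and condition $(S)$ this goes back to \cite{MTV90}. Our argument is of Lax--Mizohata type.

\begin{proposition}\label{necessary}
Let $P\neq 0$ and $n\geq2$. If $(S^*)$ holds, then every normal of $X$ is admissible for $P$.
\end{proposition}

\begin{proof}
Suppose that a normal $N$ is not admissible. We may assume that $N=e_n$, that $0\notin X$, and that $X$ contains the open ball with center $rN$ and radius $r$. With $x=(x',x_n)$ and $\Pi=\{|x'|^2\leq rx_n\}$ it follows that $\Pi\cap\{0<x_n<r\}\subseteq X$.

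There is $\eta_0\in\R^{n-1}$ such that $p(\eta_0,\cdot)\not\equiv0$ has a non-real zero. Replacing $\eta_0$ by $-\eta_0$ if necessary, we find a closed disc $\Delta\subseteq\{-\Lambda\leq\im\tau\leq-\gamma\}$, $\gamma>0$, such that $p(\eta_0,\cdot)$ has a zero in $\Delta$ but none on $\partial\Delta$. This persists when $\eta_0$ is moved slightly. Consider the product of the distinct irreducible factors of $\check P(\eta,\tau)$ which involve $\tau$. Let $g(\eta)\not\equiv0$ be its leading coefficient times its discriminant with respect to $\tau$. We may assume that the principal part of $g$ does not vanish at $\eta_0$. For small $\rho$ and all large $\lambda$ we then have $g(\lambda\eta)\neq0$ in the complex ball $|\eta-\eta_0|<\rho$, so the zeros of $\tau\mapsto\check P(\lambda\eta,\lambda\tau)$ are holomorphic functions of $\eta$ there. By Rouch\'e's theorem one of them, $\tau_\lambda(\eta)$, takes all its values in $\Delta$.

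Let $\alpha=r/(2\Lambda)$ and
\[u_\lambda(x)=\int_{\eta\in\R^{n-1},\,|\eta-\eta_0|<\rho/2}\exp\lambda\Big(i\langle x',\eta\rangle+ix_n\tau_\lambda(\eta)-\frac\alpha2\langle\eta-\eta_0,\eta-\eta_0\rangle\Big)d\eta.\]
Then $\check P(D)u_\lambda=0$ and $u_\lambda(0)\geq C^{-1}\lambda^{-(n-1)/2}$. For $|x'|<\alpha\rho/4$ we move the integration to $\eta+i\phi(\eta)x'/\alpha$, where $0\leq\phi\leq1$ is smooth, has compact support in the domain of integration, and equals $1$ for $|\eta-\eta_0|\leq\rho/4$. The first and the third term in the bracket then have a sum with real part at most
\[-\phi(\eta)\frac{|x'|^2}{2\alpha}-\frac\alpha2|\eta-\eta_0|^2\leq-\frac{|x'|^2}{2\alpha}.\]
Hence
\begin{equation}\label{beam}
|\partial^\beta u_\lambda(x)|\leq C_\beta\lambda^{|\beta|}\exp\lambda\Big(\max\{\gamma x_n,\Lambda x_n\}-\frac{|x'|^2}{2\alpha}\Big),\qquad|x'|<\alpha\rho/4,
\end{equation}
and the exponent is negative outside $\Pi$.

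Fix $s\in(0,r/3)$ with $rs<(\alpha\rho/4)^2$. Let $K_0=\Pi\cap\{s\leq x_n\leq3s\}$, let $\psi\in\mathscr{D}(X)$ be $1$ near $K_0$, and take $L$ from $(S^*)$ for $K=\supp\psi$. Choose $h\in(0,s)$ with $y=hN\notin L$. Let $\chi$ be a test function which is $1$ near $\Pi\cap\{x_n\leq s\}$ and has support in $\{|x'|<\alpha\rho/4,\ x_n<2s\}\cap(X-y)$. Put $w_\lambda=(\chi u_\lambda)(\cdot-y)$ and $f_\lambda=\check P(D)w_\lambda$. Since $y+(\Pi\cap\supp\nabla\chi)\subseteq K_0$, \eqref{beam} gives $A,c>0$ such that
\[\|\psi f_\lambda\|_\infty\leq Ce^{A\lambda},\qquad\|(1-\psi)f_\lambda\|_{C^l}\leq C_le^{-c\lambda}\quad\text{for all }l.\]
We apply $(S^*)$ with $M=y+\supp\chi$, $j=0$, and $\sigma<c/(A+1)$, and obtain
\[C^{-1}\lambda^{-(n-1)/2}\leq w_\lambda(y)=\langle E,f_\lambda\rangle\leq C\big(\varepsilon e^{A\lambda}+\varepsilon^{-\sigma}e^{-c\lambda}\big).\]
For $\varepsilon=e^{-(A+1)\lambda}$ and $\lambda\to\infty$ this is a contradiction.
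\end{proof}

\section{Admissible vectors for operators of real principal type}

In this section $P$ is of real principal type, $m\geq2$, $n\geq3$, and $V=\{\xi\in\R^n;\,p(\xi)=0\}$. A non-degenerate real quadratic form is called \emph{ultrahyperbolic} if it has at least two positive and two negative squares.

\begin{theorem}\label{types}
If $H(P)\neq\emptyset$, then one of the following holds.
\begin{itemize}
\item[a)] $p$ is strictly hyperbolic, the closure of its hyperbolicity cone $\Gamma$ contains no line, and $H(P)$ is the set of unit vectors in $\overline\Gamma\cup(-\overline\Gamma)$. Moreover, $P(D)$ has fundamental solutions with support in $\Gamma^\circ=\{x;\,\langle x,\theta\rangle\geq0\text{ for all }\theta\in\Gamma\}$ and in $-\Gamma^\circ$.
\item[b)] $p$ is an ultrahyperbolic quadratic form and $H(P)$ is the set of unit vectors in $V$.
\item[c)] $m\geq3$, $p$ is not hyperbolic, and $H(P)$ is finite. For each $N\in H(P)$ there is a fundamental solution of $P(D)$ with support in $\{x;\,\langle x,N\rangle\leq0\}$.
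\end{itemize}
\end{theorem}

We need a standard observation. Let $f_\varepsilon$, $\varepsilon\in\R$, be real, real-rooted polynomials which depend polynomially on $\varepsilon$. Then
\begin{equation}\label{multiple}
f_0\not\equiv0,\quad f_0(\tau_0)=f_0'(\tau_0)=0\quad\Longrightarrow\quad\partial_\varepsilon f_\varepsilon(\tau_0)|_{\varepsilon=0}=0.
\end{equation}
Indeed, if $\nu\geq2$ is the multiplicity of $\tau_0$ and $b$ is this derivative, then $h^{-\nu}f_{\pm h^\nu}(\tau_0+hz)\to az^\nu\pm b$ as $h\to0$, with $a\neq0$. Both limits are real-rooted only if $b=0$. Applying \eqref{multiple} to $p(\xi+\varepsilon\nabla p(\xi)+\tau N)$ we get
\begin{equation}\label{tangent}
N\in H(P),\quad\xi\in V\setminus\{0\},\quad\langle\nabla p(\xi),N\rangle=0\quad\Longrightarrow\quad\xi+\R N\subseteq V.
\end{equation}

\begin{lemma}\label{pencil}
Let $N\in H(P)\cap V$, $T=\nabla p(N)^\perp$, and $B(\xi)=\langle p''(N)\xi,\xi\rangle$.
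\begin{itemize}
\item[i)] If $\xi\in T$ and $B(\xi)=0$, then $p(N+s\xi)=0$ for all $s$.
\item[ii)] Let $\xi\in\R^n\setminus\R N$ and $p(N+s\xi)=0$ for all $s$. Then $\nabla p(N)$ and $p''(N)\xi$ are linearly independent, and
\[\nabla p(N+s\xi)=\alpha(s)\nabla p(N)+\beta(s)p''(N)\xi\]
with coprime polynomials $\alpha,\beta$, one of which has degree $m-1$.
\item[iii)] $B$ induces a non-degenerate form on $T/\R N$.
\item[iv)] $p$ and $\nabla p$ have no common zero in $(\R^n+\C N)\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomials
\[r_\xi(s)=p(N+s\xi)/s=\langle\nabla p(N),\xi\rangle+sB(\xi)/2+\ldots\]
are real-rooted. Thus i) follows from \eqref{multiple} applied to $r_{\xi+\varepsilon\nabla p(N)}$.

ii) The vector polynomial $G(s)=\nabla p(N+s\xi)$ has no real zero, and its coefficient of $s^{m-1}$ is $\nabla p(\xi)\neq0$. The real vector space $\mathcal G=\{\langle G,\eta\rangle;\,\eta\in\R^n\}$ consists of real-rooted polynomials, since $\langle G,\eta\rangle=\lim_{\varepsilon\to0}r_{\xi+\varepsilon\eta}/\varepsilon$. Hence $g\mapsto g(i)$ is injective on $\mathcal G$, and $\dim\mathcal G\leq2$. If the dimension were $1$, a generator would have degree $m-1\geq1$ and its zeros would be real zeros of $G$. So $\dim\mathcal G=2$, and the elements of $\mathcal G$ have no common zero in $\C$. Choose $g_1\in\mathcal G$ with $g_1(0)\neq0$. By \eqref{multiple}, applied to $g+\varepsilon g_1$, no $g\in\mathcal G\setminus\{0\}$ has a multiple zero at $0$. Therefore $G(0)=\nabla p(N)$ and $G'(0)=p''(N)\xi$ are independent. They span the plane in which $G$ takes its real values, and ii) follows.

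iii) By Euler's identity $N\in T$ and $p''(N)N=(m-1)\nabla p(N)$, so $N$ lies in the radical of $B|_T$. A vector $\xi\notin\R N$ in the radical satisfies $B(\xi)=0$ and $p''(N)\xi\in\R\nabla p(N)$, contrary to i) and ii).

iv) It suffices to consider a zero $\xi+\tau N$ of $p$ with $\xi\in\R^n\setminus\R N$ and $\tau\notin\R$. Then $\xi+\R N\subseteq V$, and $\nabla p(\xi+\tau N)=\tau^{m-1}G(1/\tau)\neq0$ by ii).
\end{proof}

\begin{lemma}\label{finite}
If $m\geq3$ and $p$ is not hyperbolic, then $H(P)$ is finite.
\end{lemma}

\begin{proof}
We have $H(P)\subseteq V$. Let $N\in H(P)$, and let $T$ and $B$ be as above.

Suppose first that $B$ is definite on $T/\R N$, say negative definite. For a unit vector $\xi_0\perp N$ the binary form $(s,\tau)\mapsto p(s\xi_0+\tau N)$ is then not zero, and it has $m$ real projective zeros. By \eqref{tangent} those with $s\neq0$ are simple. The zero $s=0$ is simple if $\xi_0\notin T$. If $\xi_0\in T$ it is double, and $p(\pm s_1\xi_0+N)<0$ for small $s_1>0$. In both cases $p(s\xi+\tau N')$ has $m$ real projective zeros whenever $(\xi,N')$ is close to $(\xi_0,N)$ and $p(N')>0$. Such $N'$ exist since $\nabla p(N)\neq 0$. By compactness one $N'$ serves for all unit vectors $\xi\perp N$. Thus $p$ is hyperbolic with respect to $N'$, which was excluded.

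So $B$ is non-degenerate and indefinite on $T/\R N$, and its null vectors span this space. As $H(P)$ is compact, it suffices to show that $N$ is isolated. Otherwise there are $N_j\in H(P)\setminus\{N\}$ with $N_j\to N$ and $(N_j-N)/|N_j-N|\to\dot N$, a unit vector orthogonal to $N$. Let $\xi\in T\setminus\R N$ with $B(\xi)=0$. By Lemma \ref{pencil} ii) and the implicit function theorem there is a smooth function $\xi(N')$ with $\xi(N)=\xi$ and
\[\langle\nabla p(N'),\xi(N')\rangle=\langle p''(N')\xi(N'),\xi(N')\rangle=0\]
for $N'$ near $N$. Lemma \ref{pencil} i) gives $p(N_j+s\xi(N_j))=0$ for all $s$. Dividing by $|N_j-N|$ and passing to the limit, we obtain a vector $\dot\xi$ with
\[\alpha(s)\langle\nabla p(N),\dot N+s\dot\xi\rangle+\beta(s)\langle p''(N)\xi,\dot N+s\dot\xi\rangle=0\quad\text{for all }s.\]
Since $\alpha,\beta$ are coprime and one of them has degree $m-1\geq2$, both affine factors vanish identically. Thus $\dot N$ belongs to $T$ and is $B$-orthogonal to all null vectors. By Lemma \ref{pencil} iii) we get $\dot N\in\R N$, a contradiction.
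\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Suppose that $p$ is hyperbolic with respect to $N_0$. By \eqref{tangent} it is strictly hyperbolic. So $P$ is hyperbolic whatever its lower order terms are. The component $\Gamma$ of $N_0$ in $\R^n\setminus V$ is a convex cone of hyperbolic directions, and there are fundamental solutions with support in $\pm\Gamma^\circ$, see \cite[Sections 12.4, 12.5]{H}. If $\pm\xi\in\overline\Gamma$, then $\tau=0$ is the only zero of $p(\xi+\tau N_0)$, so $\xi=0$ by strict hyperbolicity. The unit vectors in $\pm\overline\Gamma$ are admissible since $H(P)$ is closed and symmetric.

Assume that there is $N\in H(P)$ outside $\pm\overline\Gamma$. Since $V\setminus\{0\}$ is a smooth hypersurface, $\partial\Gamma\setminus\{0\}$ is open and closed in it. If $\langle\nabla p(\xi),N\rangle=0$ for some $\xi\in\partial\Gamma\setminus\{0\}$, then by \eqref{tangent} the plane spanned by $\xi$ and $N$ lies in $V$, hence in $\partial\Gamma$. This is impossible. As $\partial\Gamma\setminus\{0\}$ is connected for $n\geq3$, $\langle\nabla p,N\rangle$ has a fixed sign on it. Hence $N$ or $-N$ lies in all supporting half spaces of $\Gamma$, a contradiction. This proves a).

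Now let $p$ be non-hyperbolic, so that $H(P)\subseteq V$. If $m=2$, then $p$ is non-degenerate, indefinite, and not Lorentzian. For $N\in V$ the polynomial $p(\xi+\tau N)$ is affine in $\tau$, and b) holds.

If $m\geq3$, then $H(P)$ is finite by Lemma \ref{finite}. Since $H(P)=-H(P)$, it remains to find a fundamental solution with support in $\{\langle x,N\rangle\geq0\}$ for $N\in H(P)$. By H\"ormander's theorem (\cite{H68}, \cite[Theorem 12.8.1]{H}) one exists if there are constants $A_1,A_2$ with the following property: every holomorphic solution $\tau(\zeta)$ of $P(\zeta+\tau N)=0$ in a ball in $\C^n$ with real center and radius $A_1$ satisfies $\sup\im\tau\geq A_2$.

Suppose that such a solution has $\im\tau\leq-A$ in a ball with real center $\xi$ and radius $A\geq1$. Put $z=\xi+\tau(\xi)N$ and $t=|\im\tau(\xi)|$, so that $|z|\geq t\geq A$. From $P(z)=0$ we get $|p(z)|\leq C|z|^{m-1}$. Real-rootedness gives $|\partial_Np(z)|\leq m|p(z)|/t$, and hence $|\partial_NP(z)|\leq C|z|^{m-1}/t$. Schwarz's lemma gives $|\nabla\tau(\xi)|\leq2t/A$. Since $\nabla P(z)=-\partial_NP(z)\nabla\tau(\xi)$, we conclude that
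\[|p(z/|z|)|+|\nabla p(z/|z|)|\leq C/A.\]
For large $A$ this contradicts Lemma \ref{pencil} iv). So we may take $A_1=A$ and $A_2=-A$.
\end{proof}

\section{Shifted fundamental solutions for ultrahyperbolic operators}

Let $\R^n=\R^{n_+}\times\R^{n_-}$ with $n_\pm\geq2$, let $J(x_+,x_-)=(x_+,-x_-)$, and $q(x)=\langle Jx,x\rangle$. We call $x$ \emph{null} if $q(x)=0$. In this section
\[P(D)=\Box+c,\qquad\Box=\Delta_{x_+}-\Delta_{x_-},\quad c\in\C.\]
Condition iv) of Theorem \ref{main} says that all normals of $X$ are null and that all null vectors belong to $\Sigma(X)$.

\begin{theorem}\label{ultra}
Let $X$ be bounded and satisfy {\rm iv)}. If $y\in X$ and $0<\eta<d(y)<r_1$, then there is $E\in\mathscr{E}'(X)$ with $\supp E\subseteq\{d\leq r_1\}$ and $P(D)E=\delta_y$ in $\{d>\eta\}$.
\end{theorem}

For a null unit vector $N$ and $\tau>0$ we put $v=JN$ and
\[F_N=\overline{\{w;\,q(w)=0,\ \langle w,N\rangle<0\}},\qquad W_N=\{tv+w;\,|t|\leq\tau,\ w\in F_N\}.\]
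The wedge $W_N$ is closed. We first show that it escapes from $X$. The following lemma is a quantitative special case of the theorem of Bony and Sj\"ostrand on normal sets, and the proof follows the idea of \cite[Theorem 8.5.9]{H}. The ellipsoids in it are the confocal ones of \'Asgeirsson's mean value theorem.

\begin{lemma}\label{confocal}
Assume that all normals of $X$ are null. Let $N$ be a normal at $y$, $r=d(y)$, $b=y-rN$, and $|t|\leq r/2$. Then $b+tv\notin X$. Moreover, $X$ contains an open ellipsoid which contains $y+tv$ and has $b+tv$ as a boundary point with inner normal $N$.
\end{lemma}

\begin{proof}
For $0<\rho\leq r$ and $|t|<\rho$ let $y_\rho=b+\rho N$ and
\[f_\rho(t,x)=\langle(\rho-tJ)^{-1}(x-y_\rho),x-y_\rho\rangle,\qquad m_\rho(t)=\min_{x\notin X}f_\rho(t,x).\]
The function $m_\rho$ is positive and locally Lipschitz, and $m_\rho(0)=\rho$. At a minimizing point $x$ an ellipsoid in $X$ touches $\partial X$. So $\nu=(\rho-tJ)^{-1}(x-y_\rho)$ is a multiple of a normal, and $\partial_tf_\rho(t,x)=q(\nu)=0$. Hence $m_\rho'=0$ wherever the derivative exists, and $m_\rho\equiv\rho$.

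With $z=x-b-tv$ we have
\[f_\rho(t,x)-\rho=\langle(\rho-tJ)^{-1}z,z\rangle-2\langle z,N\rangle,\]
which is strictly decreasing in $\rho$ unless $z=0$. Let $|t|<\rho<r$ and let $x\notin X$ minimize $f_\rho(t,\cdot)$. Then $0=f_\rho(t,x)-\rho\geq f_r(t,x)-r\geq0$. Hence $z=0$, that is, $b+tv\notin X$. The ellipsoid $\{f_r(t,\cdot)<r\}$ lies in $X$ and has the inner normal $N$ at $b+tv$. Finally, $f_r(t,y+tv)=rt^2/(r^2-t^2)<r$ for $|t|\leq r/2$.
\end{proof}

\begin{lemma}\label{wedge}
Let $X$ be bounded and satisfy {\rm iv)}, and let $\eta>0$ and $\tau=\eta/2$. For $y\in X$ with $d(y)\geq\eta$ and a normal $N$ at $y$ put
\[Z=\{y+tv+w;\,|t|\leq\tau,\ w\in F_N,\ [y+tv,y+tv+w]\subseteq X\}.\]
Then $d\leq d(y)$ on $Z$. Moreover, the distance between $Z\cap\{d\geq\eta\}$ and $(y+W_N)\setminus Z$ has a positive lower bound which is independent of $y$ and $N$.
\end{lemma}

\begin{proof}
Let $r$ and $b$ be as in Lemma \ref{confocal}. Suppose that $z=y+tv+w\in Z$ and $d(z)>r$. After a small change of $w$ we may assume $\langle w,N\rangle<0$. For small $\varepsilon>0$ both $y+tv-\varepsilon w$ and $b+tv-\varepsilon w$ lie in the ellipsoid of Lemma \ref{confocal}. So the null segments
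\[[y+tv-\varepsilon w-sN,\ z-sN],\qquad0\leq s\leq r,\]
have their end points in $X$, and the first of them lies in $X$. By Lemma \ref{continuity} so does the last one. But it contains $b+tv\notin X$, a contradiction.

If the second assertion fails, there are $y_j,N_j$ and points
\[z_j=y_j+t_jv_j+w_j\in Z_j\cap\{d\geq\eta\},\qquad z_j'=y_j+t_j'v_j+w_j'\in(y_j+W_{N_j})\setminus Z_j\]
with $|z_j-z_j'|\to0$. We may assume that $y_j,v_j,t_j,t_j',z_j$ converge to $y,v,t,t',z$. By the minimum principle $d\geq\eta/2$ on $[y_j+t_jv_j,z_j]$, so $[y+tv,z]\subseteq X$. The function $s\mapsto q(z-y-sv)$ is affine and vanishes at $t$ and at $t'$. Therefore the segments $[y+sv,z]$ are null for $s$ between $t$ and $t'$, and Lemma \ref{continuity} gives $[y+t'v,z]\subseteq X$. Then $[y_j+t_j'v_j,z_j']\subseteq X$ for large $j$, which means $z_j'\in Z_j$, a contradiction.
\end{proof}

Next we construct the parametrix. It has an additional source on the line $\R v$, and it is essential that this source has mass less than $1$ on bounded sets.

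\begin{proposition}\label{parametrix}
For every $\tau>0$ and every null unit vector $N$ there are $E\in\mathscr{D}'(\R^n)$, $R\in L^1_{\rm loc}(\R^n)$, and a measure $\omega\geq0$, all with support in $W_N$, such that
\[P(D)E=\delta_0-\omega+R\]
and every bounded Borel set has $\omega$-measure less than $1$.
\end{proposition}

\begin{proof}
The group $O(n_+)\times O(n_-)$ acts transitively on the null unit vectors and commutes with $P(D)$, so let $N=(e_1+e_n)/\sqrt2$. We use the orthonormal coordinates $a=-\langle x,N\rangle$, $t=\langle x,v\rangle$, and $z=(x_2,\ldots,x_{n-1})\in\R^k$, $k=n-2$. Then
\[q=-2at+q'(z),\qquad\Box=-2\partial_a\partial_t+\Box_z,\]
where $q'$ has the signature $\sigma=n_+-n_-\equiv k\pmod2$. For $a>0$ put $\theta=t-q'(z)/(2a)$. Since $q(x-\theta v)=0$, the set $\{a>0,\ |\theta|\leq\tau\}$ lies in $W_N$. For $\kappa\in\mathscr{E}'(\R)$ let $U_a[\kappa]=a^{-k/2}\kappa(\theta)$. A direct calculation gives
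\begin{equation}\label{transport}
\Box\big(a^jU_a[\kappa]\big)=-2ja^{j-1}U_a[\kappa']\qquad(a>0).
\end{equation}

\emph{The profile.} Let $\mu=\lceil k/2\rceil-1$, so that $\mu-k/2\in\{-1,-1/2\}$, and let
\[h(\lambda)=(i\lambda)^{\mu+1}|\lambda|^{-k/2}e^{-i\pi\sigma\sgn(\lambda)/4}.\]
For even $k$ this is homogeneous of degree $0$ with $h(1)/h(-1)=\pm1$. For odd $k$ it is homogeneous of degree $1/2$ with $h(1)/h(-1)=\pm i$. So $h$ is a non-zero multiple of $1$, $\sgn\lambda$, or $(\pm i\lambda)^{1/2}$. We claim that there is $\rho=\rho_1'+\rho_2$, with $\rho_1,\rho_2\in L^1(\R)$ supported in $[-\tau,\tau]$, such that
\begin{equation}\label{profile}
h(D_t)\rho=C_0(\delta_0-\omega),\qquad C_0\neq0,
\end{equation}
where $\omega$ is either $0$ or a probability measure with unbounded support.

If $h$ is constant, take $\rho=\delta_0$, with $\rho_1=(1-t/\tau)1_{(0,\tau)}$ and $\rho_2=\tau^{-1}1_{(0,\tau)}$. In the other cases we use the classical exit distributions of stable processes. For $\sgn\lambda$, the function $\tau/(\zeta\sqrt{\tau^2-\zeta^2})$ in the upper half plane has the boundary value $\rho-i\pi(\delta_0-\omega)$, where
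\[\rho=-\frac{d}{dt}\Big(1_{|t|<\tau}\log\frac{\tau+\sqrt{\tau^2-t^2}}{|t|}\Big),\qquad\omega=\frac{\tau\,1_{|t|>\tau}\,dt}{\pi|t|\sqrt{t^2-\tau^2}}.\]
The Fourier transform of the boundary value vanishes for $\lambda<0$. Since $\rho$ and $\omega$ are real, this gives $i\sgn(\lambda)\hat\rho=\pi(1-\hat\omega)$. For $(i\lambda)^{1/2}$ take $\rho=(\pi t)^{-1/2}1_{(0,\tau)}$. Then $(iD_t)^{1/2}\rho$ is the derivative of $\pi^{-1/2}t_+^{-1/2}*\rho$, which equals $0$ for $t<0$, $1$ for $0<t<\tau$, and $\frac2\pi\arcsin\sqrt{\tau/t}$ for $t>\tau$. The case $(-i\lambda)^{1/2}$ follows by reflection. This proves the claim.

\emph{The equation for $a>0$.} With $c_j=(c/2)^j/j!$ put
\[\kappa_j=c_j\rho^{(\mu-j)}\quad(0\leq j\leq\mu),\qquad\kappa_{\mu+1}=c_{\mu+1}\rho_1,\qquad u_a=\sum_{j=0}^{\mu+1}a^jU_a[\kappa_j].\]
By \eqref{transport}, in $\{a>0\}$ we have
\[P(D)u=R:=c\,c_\mu a^{\mu-k/2}\rho_2(\theta)+c\,c_{\mu+1}a^{\mu+1-k/2}\rho_1(\theta).\]
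We extend $R$ by $0$. If $(t,z)$ ranges over a bounded set, then $|\theta|\leq\tau$ implies $|q'(z)|\leq Ca$, which confines $z$ to a set of measure $O(\sqrt a)$. So the integral of $|\rho_i(\theta)|$ over a bounded set of $(t,z)$ is $O(\sqrt a)$. As $\mu-k/2\geq-1$, it follows that $R\in L^1_{\rm loc}(\R^n)$.

\emph{The limit $a\to0$.} For $g\in\mathscr{D}(\R^{1+k})$ we have $2\pi\langle U_a[\kappa],g\rangle=\int\hat\kappa(\lambda)I_a(\lambda)\,d\lambda$, where by Fresnel's formula
\begin{align*}
I_a(\lambda)&=a^{-k/2}\iint e^{i\lambda(t-q'(z)/2a)}g(t,z)\,dt\,dz\\
&=(2\pi|\lambda|)^{-k/2}e^{-i\pi\sigma\sgn(\lambda)/4}\int e^{iaq'(\zeta)/2\lambda}\hat g(-\lambda,\zeta)\,d\zeta.
\end{align*}
For $0<a\leq1$ the two expressions together give
\[|I_a(\lambda)|\leq C_l(a+|\lambda|)^{-k/2}(1+|\lambda|)^{-l}\quad\text{for all }l.\]
Moreover, $a^j|\hat\kappa_j(\lambda)|\leq C(a+|\lambda|)^\mu(1+|\lambda|)$. Hence $\langle u_a,g\rangle=O(1+|\log a|)$, uniformly for $g$ in bounded sets. Therefore $E=\lim_{\varepsilon\to0}1_{a>\varepsilon}u$ exists in $\mathscr{D}'(\R^n)$, and its support lies in $W_N$.

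In $\langle\partial_tu_a,g\rangle$ the additional factor $\lambda$ yields an integrable majorant which is independent of $a$. For $\lambda\neq0$ the integrands with $j\geq1$ tend to $0$. By dominated convergence
\[\partial_tu_a\to(2\pi)^{k/2}\big(h(D_t)\rho\big)\otimes\delta_0(z)\qquad(a\to0).\]
We let $\varepsilon\to0$ in $P(D)(1_{a>\varepsilon}u)=1_{a>\varepsilon}R-2\delta_\varepsilon(a)\otimes\partial_tu_\varepsilon$ and use \eqref{profile}. After dividing $E$ and $R$ by $-2(2\pi)^{k/2}C_0$ we get the asserted equation, with $\omega$ placed on $\R v$. This equation also shows that $\supp\omega\subseteq W_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ultra}]
Let $r_0=d(y)$, $\tau=\eta/2$, and $K_1=\{x\in X;\,\eta\leq d(x)\leq r_1\}$. We shall find $l$ and $C$ such that
\begin{equation}\label{apriori}
\sup_{d\leq r_0}|u|\leq C\|P(D)u\|_{C^l(K_1)}\qquad\text{for all }u\in\mathscr{D}(\{d>\eta\}).
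\end{equation}
As $\check P=P$, the Hahn--Banach theorem then gives a distribution $E$ with support in $K_1$ and $\langle E,P(D)u\rangle=u(y)$ for these $u$, which proves the theorem.

Put $m(s)=\sup_{d\leq s}|u|$, so that $m(s)=0$ for $s\leq\eta$. Let $\eta\leq d(x)\leq s\leq r_0$, and let $N$ be a normal at $x$. Let $E_x,\omega_x,R_x$ be the images of one fixed triple from Proposition \ref{parametrix} under a Euclidean motion which commutes with $P(D)$ and maps the vertex $0$ to $x$ and the wedge to $x+W_N$. Let $Z$ be the set of Lemma \ref{wedge} for $x$ and $N$.

By that lemma there is a smooth $\psi$, $0\leq\psi\leq1$, which is $1$ near $Z\cap\{d\geq\eta\}$, vanishes near $(x+W_N)\setminus Z$, and has support in $\{d<r_1\}$. Its derivatives can be bounded independently of $x$ and $N$. Near $x+W_N$ we have $P(D)(\psi u)=\psi P(D)u$. On $x+W_N$ the function $\psi u$ vanishes outside $Z\subseteq\{d\leq s\}$. Testing $P(D)E_x=\delta_x-\omega_x+R_x$ with $\psi u$ therefore gives
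\[|u(x)|\leq C\|P(D)u\|_{C^l(K_1)}+\vartheta\,m(s)+\int_{X\cap\{d\leq s\}}|R_x||u|.\]
Here $C$, $l$, and $\vartheta=\omega(\{|z|\leq\operatorname{diam}X\})<1$ do not depend on $x$, $s$, or $u$.

The functions $R_x$ are bounded in $L^1(X)$ and uniformly integrable. The level sets of $d$ in $X$ have measure zero, because $|\nabla d|=1$ almost everywhere. So the measure of $X\cap\{d\leq s\}$ is a continuous function of $s$. Hence there is $\varepsilon\in(0,\eta)$ such that the integral of $|R_x|$ over $\{s-\varepsilon<d\leq s\}$ is at most $(1-\vartheta)/2$ for all $x$ and $s$ as above. Taking the supremum over $x$ we obtain
\[\frac{1-\vartheta}2\,m(s)\leq C\|P(D)u\|_{C^l(K_1)}+C\,m(s-\varepsilon),\qquad\eta\leq s\leq r_0.\]
Finitely many iterations give \eqref{apriori}.
\end{proof}

\section{Right inverses, global hyperbolicity, and linear topological invariants}

\begin{proof}[Proof of Theorem \ref{main}]
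By Theorem \ref{known}, i) and ii) are equivalent to $(S)$. Clearly $(S)$ implies $(S^*)$, which is equivalent to iii).

Assume iii). The normals of $X$ are admissible by Proposition \ref{necessary}. Since $P(D)$ is surjective on $\mathscr{D}'(X)$, the set $X$ is $P$-convex for singular supports. By \cite[Corollary 11.3.2]{H}, $d$ then satisfies the minimum principle in all affine subspaces parallel to $Y^\perp$ whenever the subspace $Y$ satisfies
\[\inf_{t\geq1}\liminf_{\xi\to\infty}\frac{\sup\{|P(\xi+\eta)|;\,\eta\in Y,\ |\eta|\leq t\}}{\sup\{|P(\xi+\eta)|;\,\eta\in\R^n,\ |\eta|\leq t\}}=0.\]
This holds for $Y=\nabla p(\xi_0)^\perp$ with $\xi_0\in V\setminus\{0\}$, because $\lambda^{1-m}P(\lambda\xi_0+\eta)$ tends to $\langle\nabla p(\xi_0),\eta\rangle$ plus a constant as $\lambda\to\infty$. So iv) holds.

Finally we assume iv) and prove $(S)$. As $X$ has a normal, $H(P)\neq\emptyset$ and Theorem \ref{types} applies. In case b) we may assume $P(D)=\Box+c$. Indeed, a linear change of variables normalizes the principal part, conjugation with an exponential removes the first order terms, and neither affects iv) or $(S)$.

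The polynomial $p$ has no non-constant elliptic factor. Such a factor would have a non-real zero on $\xi+\C N$ for $N\in H(P)$ and real $\xi\notin V\cup\R N$. By Theorem \ref{known} a) and b), $(S)$ therefore holds for $\R^n$. Given a compact $K\subseteq X$, let $L_0\subseteq\R^n$ be the corresponding compact set, and put
\[r=\dist(K,X^c),\qquad L=\{x\in L_0\cap X;\,d(x)\geq r\}.\]
Let $y\in X\setminus L$, and let $M\subseteq X$ be compact. If $y\notin L_0$, the required distribution exists by the choice of $L_0$. So let $d(y)<r$, and let $N$ be a normal at $y$.

In case a) of Theorem \ref{types} we may assume $N\in\overline\Gamma$, replacing $\Gamma$ by $-\Gamma$ if necessary. The interior of $\Gamma^\circ$ is non-empty, and its vectors have positive scalar product with each element of $\overline\Gamma\setminus\{0\}$. They are thus not orthogonal to any normal, and $\pm\Gamma^\circ\subseteq\Sigma(X)$ by Lemma \ref{continuity}. Lemma \ref{escape} with $F=-\Gamma^\circ$ gives $E$.

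In case c) there are only finitely many normals, so $\Sigma(X)=\R^n$ by Lemma \ref{continuity}. Lemma \ref{escape} with $F=\{w;\,\langle w,N\rangle\leq0\}$ gives $E$.

In case b) choose a basis $N_1,\ldots,N_n$ of null unit vectors, and let
\[Q=\{x;\,|\langle x,N_j\rangle|<A\text{ for all }j\}.\]
Here $A$ is so large that $Q$ contains $K\cup M\cup\{y\}$ and $d_Q>d_X$ on this set. The normals of $Q$ are among the $\pm N_j$, the function $d_Q$ is concave, and $d_{X\cap Q}=\min\{d_X,d_Q\}$. So the bounded set $X\cap Q$ satisfies iv). Theorem \ref{ultra} for $X\cap Q$, with $d(y)<r_1<r$ and $\eta$ small, gives $E$.
\end{proof}

For strictly hyperbolic $P$ we call $X$ \emph{globally hyperbolic} if for each compact $K\subseteq X$ the piecewise $C^1$ curves in $X$ with derivative in $\Gamma^\circ$ and both end points in $K$ lie in one compact subset of $X$. For the wave operator this is the usual notion of Lorentzian geometry.

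\begin{corollary}
Let $P$, $n$, and $X$ be as in Theorem \ref{main}, with $P$ strictly hyperbolic. Then the following are equivalent.
\begin{itemize}
\item[i)] $P(D)$ has a continuous linear right inverse on $C^\infty(X)$.
\item[ii)] All normals of $X$ belong to $\overline\Gamma\cup(-\overline\Gamma)$.
\item[iii)] $X$ is globally hyperbolic.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{tangent} all bicharacteristic directions lie in $\pm\Gamma^\circ$, and we saw above that ii) implies $\pm\Gamma^\circ\subseteq\Sigma(X)$. So i) and ii) are equivalent by Theorems \ref{main} and \ref{types}.

Assume ii), and let $\gamma$ be a piecewise $C^1$ curve in $X$ with one-sided derivatives in the interior of $\Gamma^\circ$. Their scalar products with a fixed normal are non-zero and have the same sign. As in \eqref{decrease}, $d\circ\gamma$ has no interior minimum. If only $\gamma'\in\Gamma^\circ$, we apply this to $\gamma(t)+\varepsilon tw$ with $w$ in the interior of $\Gamma^\circ$ and let $\varepsilon\to0$. So the curves with end points in $K$ stay in the compact set
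\[\{d\geq\dist(K,X^c)\}\cap(K+\Gamma^\circ)\cap(K-\Gamma^\circ).\]

Conversely, let $N\notin\pm\overline\Gamma$ be a normal at $y$, and put $r=d(y)$ and $b=y-rN$. There is a unit vector $w\perp N$ in the interior of $\Gamma^\circ$. For small $t_0$ and $0<h<r/2$ the curves $b+tw+(h+t^2/r)N$, $|t|\leq t_0$, lie in $X$ and have derivative in $\Gamma^\circ$. As $h\to0$ their end points stay in a compact subset of $X$, while their midpoints tend to $b\notin X$.
\end{proof}

\begin{corollary}
Let $P$, $n$, and $X$ be as in Theorem \ref{main}, with $p$ not hyperbolic.
\begin{itemize}
\item[a)] If $p$ is an ultrahyperbolic quadratic form, then $P(D)$ has a continuous linear right inverse on $C^\infty(X)$ if and only if all normals of $X$ are characteristic and $d_X$ satisfies the minimum principle on all bicharacteristic lines.
\item[b)] Otherwise $H(P)$ is finite, possibly empty. A right inverse exists if and only if each component of $X$ is a convex polyhedron whose facet normals belong to $H(P)$.
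\end{itemize}
\end{corollary}

\begin{proof}
Part a) is Theorem \ref{main} together with Theorem \ref{types} b). In b), condition iv) implies $\Sigma(X)=\R^n$. Lemma \ref{continuity} ii), with one end point moving along a path in $X$, shows that the components are convex. A convex open set with finitely many normals is a polyhedron. Conversely, a set with such components satisfies iv), because $d$ is concave on each of them.
\end{proof}

\begin{remark}
a) In the ultrahyperbolic case the two conditions in iv) are independent. A ball satisfies only the minimum principle. The complement of the plane $\{x_+=x_-\}$ in $\R^2\times\R^2$ has only null normals, but it violates the minimum principle on the null line $\R(1,0,-1,0)$. The non-convex sets $\{x;\,\pm q(x-x_0)>0\}$ satisfy both conditions, since $q$ is affine on null lines. So do their non-empty finite intersections.

b) Case c) of Theorem \ref{types} occurs. The cubic
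\[p(\xi)=\xi_1(\xi_4^2-\xi_1^2-\xi_2^2-\xi_3^2)+\xi_2\xi_3\xi_4\]
is of real principal type, and $e_4$ is admissible. It is not hyperbolic, because $V$ contains a plane through $e_4$, which cannot happen for an admissible vector in case a).

c) By \cite{Dom}, condition iv) of Theorem \ref{main} also characterizes the open sets on which $P(D)u_\lambda=f_\lambda$ can always be solved in $\mathscr{D}'(X)$ with real analytic dependence on $\lambda$. This property, like the existence of a right inverse, is thus independent of the lower order terms of $P$.

d) Proposition \ref{necessary} holds for all polynomials, but our proof of sufficiency uses that the real characteristics are simple. We do not know a geometric characterization for general operators with multiple real characteristics.
\end{remark}

\end{document}
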